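# A short elementary proof of spectral invariance for twisted convolution algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad proved that a twisted convolution algebra $L^1(G,c)$ has a unique $C^*$-norm whenever the group algebra of the Mackey group $G_c$ does. If that group algebra is also symmetric, then every faithful $*$-representation of $L^1(G,c)$ preserves spectra. We give a short, self-contained proof of the full theorem. In each part we write down one explicit $C^*$-norm and apply uniqueness to it. We use no amenability, regular representations, Fourier expansions or positive functionals.

## 1. The theorem

Let $G$ be a locally compact group with left Haar measure and modular function $\Delta$. Let $c\colon G\times G\to\mathbb T$ be a continuous $2$-cocycle:
$$
c(x,y)c(xy,z)=c(x,yz)c(y,z),\qquad c(x,e)=c(e,x)=1 .
$$
The Banach $*$-algebra $L^1(G,c)$ is the space $L^1(G)$ with the operations
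$$
(f\natural g)(x)=\int_G f(y)\,g(y^{-1}x)\,c(y,y^{-1}x)\,dy,
\qquad
f^*(x)=\Delta(x)^{-1}\,\overline{c(x,x^{-1})f(x^{-1})}.
$$
The *Mackey group* $G_c$ is $G\times\mathbb T$ with the product
$$
(x,\tau)(y,\xi)=\bigl(xy,\ \tau\xi\,\overline{c(x,y)}\bigr).
$$
Its Haar measure is $dx\,d\tau$, where $\mathbb T$ has mass one, and its modular function is $(x,\tau)\mapsto\Delta(x)$.

All Banach $*$-algebras below have isometric involution. For such an algebra $A$, let $A^1$ be $A$ if $A$ is unital, and its unitization otherwise. The spectrum $\sigma(a)$ and spectral radius $r(a)$ are computed in $A^1$. As in [1], a representation of a unital algebra is required to be unital. Thus every $*$-representation of $A$ extends to a unital one of $A^1$.

A *$C^*$-seminorm* is a submultiplicative seminorm $\nu$ with $\nu(a^*a)=\nu(a)^2$. The algebra $A$ is *$C^*$-unique* if it has exactly one $C^*$-norm. It is *symmetric* if $\sigma(a^*a)\subseteq[0,\infty)$ for all $a\in A$. The *full $C^*$-norm* is $\sup_\rho\|\rho(a)\|$, where $\rho$ runs over all $*$-representations.

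**Theorem** (Austad [1, Theorem 3.1]). *Let $G$ be a locally compact group with a continuous $2$-cocycle $c$.*

**(i)** *If $L^1(G_c)$ is $C^*$-unique, then so is $L^1(G,c)$.*

**(ii)** *Suppose that $L^1(G_c)$ is symmetric and $C^*$-unique, and let $\pi\colon L^1(G,c)\to\mathbb B(\mathcal H)$ be a faithful $*$-representation. Then $f\mapsto\|\pi(f)\|$ is the full $C^*$-norm, and*
$$
\sigma_{L^1(G,c)}(f)=\sigma_{\mathbb B(\mathcal H)}(\pi(f))\qquad\text{for all } f\in L^1(G,c).
$$

### Previous work

Gröchenig and Leinert [7] proved Wiener's lemma for twisted convolution on $\mathbb Z^{2d}$ by passing to a central extension. Austad extended their method to obtain the theorem above.

For (i), his proof expands functions on $G_c$ in Fourier series and identifies the $n$th mode with $L^1(G,c^n)$. It then builds a faithful representation of $L^1(G_c)$ from $\pi$ and the twisted regular representations for all $n\ne1$, and compares the regular representations on $L^2(G)$ and $L^2(G_c)$. It also uses the amenability of $C^*$-unique groups, and Leptin's theorem [9] that the full and reduced twisted norms agree for amenable groups. For (ii), it further quotes the spectral characterization of symmetric group algebras [7, Theorem 2.8] and Hulanicki's lemma [8].

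I know of no other proof of (i) in this generality. The groupoid theorem of Austad and Ortega [2] reduces $C^*$-uniqueness to the case of twisted discrete groups. Flores [6] obtains $C^*$-uniqueness under a different hypothesis, polynomial growth, using a smooth functional calculus.

Once (i) is known, (ii) can also be assembled from two results in the literature. Symmetry passes from the central extension to the twisted algebra [3]. A symmetric Banach $*$-algebra with a $C^*$-norm is spectrally invariant in its enveloping $C^*$-algebra, by the theory of Raikov and Pták [11, 12]; see also [10, 13].

### What is new

The contribution is the proof, which uses none of the results just quoted.

* **Part (i).** One convolution identity gives a splitting $L^1(G_c)=L^1(G,c)\oplus K$ into two $*$-ideals. We never need to analyze or represent $K$, because it inherits a $C^*$-norm from $L^1(G_c)$. Taking the maximum of two norms then replaces the Fourier decomposition, the regular representations, amenability and Leptin's theorem.
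* **Part (ii).** We apply uniqueness directly to $r(f^*\natural f)^{1/2}$. A single sum-of-squares identity proves both the triangle inequality and submultiplicativity for this function. We do not need the theorem that symmetry passes to the unitization.

The tools are Fubini's theorem, the spectral radius formula, polynomial spectral mapping, the binomial and Neumann series, and elementary facts about self-adjoint operators.

Several ingredients have earlier sources. The embedding $j$ below is the one used in [1, 7]. For the abstract theory of $C^*$-uniqueness see [4, 10]; I claim no novelty for the fact that it passes to direct summands. The statement of Lemma 2 is classical [11, 12], and the factorization used to prove (4) is a standard device of that theory. Obtaining $C^*$-seminorms from sums of squares is familiar from real algebraic geometry [5]. Steps 2 and 3 of Section 4 prove a form of Hulanicki's lemma [8]. All of these ingredients are proved here in full.

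## 2. Proof of (i)

Write $A=L^1(G,c)$ and $B=L^1(G_c)$. In both parts of the theorem $B$ has a unique $C^*$-norm, which we call $\mu$.

**Lemma 1.** *The algebra $A$ embeds in $B$ as a $*$-ideal, and $B=A\oplus K$ for another $*$-ideal $K$.*

*Proof.* Define linear maps $j\colon A\to B$ and $q\colon B\to A$ by
$$
(jf)(x,\tau)=\tau f(x),\qquad (qF)(x)=\int_{\mathbb T}F(x,\tau)\,\bar\tau\,d\tau .
$$
Then $qj=\mathrm{id}$. In $G_c$ we have
$$
(y,\xi)^{-1}(x,\tau)=\bigl(y^{-1}x,\ \bar\xi\tau\,c(y,y^{-1}x)\bigr),
$$
as one sees by multiplying on the left by $(y,\xi)$. In particular, $(x,\tau)^{-1}=(x^{-1},\bar\tau\,c(x,x^{-1}))$. So for $F\in B$ and $f\in A$ we have, almost everywhere,
$$
(F*jf)(x,\tau)=\int_G\int_{\mathbb T}F(y,\xi)\,\bar\xi\tau\,c(y,y^{-1}x)f(y^{-1}x)\,d\xi\,dy
=\tau\,\bigl((qF)\natural f\bigr)(x), \tag{1}
$$
$$
(jf)^*(x,\tau)=\Delta(x)^{-1}\,\overline{\bar\tau\,c(x,x^{-1})f(x^{-1})}=\tau f^*(x). \tag{2}
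$$
By (2), and by (1) with $F\in jA$, the injection $j$ is a $*$-homomorphism. We identify $A$ with $jA$ and from now on write all products by juxtaposition. Then $q$ is a linear projection of $B$ onto $A$, and (1) reads
$$
Ff=(qF)f\qquad(F\in B,\ f\in A). \tag{3}
$$
Thus $A$ is a left ideal closed under the involution, hence a two-sided ideal.

Put $K=\ker q$, so that $B=A\oplus K$ as vector spaces. We claim that
$$
K=\{F\in B: FA=0\}.
$$
The inclusion $\subseteq$ follows from (3). Conversely, if $FA=0$, then $(qF)(qF)^*=F(qF)^*=0$. This forces $qF=0$, because $B$ has a $C^*$-norm.

As the left annihilator of a two-sided ideal, $K$ is a two-sided ideal. Hence $AK\subseteq A\cap K=0$. Taking adjoints gives $K^*A=0$, so $K^*\subseteq K$. ∎

**Proof of (i).** The restriction $\mu|_A$ is a $C^*$-norm on $A$. Let $\nu$ be any $C^*$-norm on $A$. The operations on $B=A\oplus K$ are componentwise, so
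$$
f+k\longmapsto\max\{\nu(f),\mu(k)\}\qquad(f\in A,\ k\in K)
$$
is a $C^*$-norm on $B$. It must equal $\mu$, and taking $k=0$ gives $\nu=\mu|_A$. ∎

## 3. The spectral radius gives a $C^*$-seminorm

**Lemma 2.** *On a symmetric Banach $*$-algebra $A$, the function $N(a)=r(a^*a)^{1/2}$ is a $C^*$-seminorm.*

*Proof.* Let $h=h^*\in A$. Its spectrum is real, since $\sigma(h)^2=\sigma(h^*h)\subseteq[0,\infty)$. Put $m(h)=\max\sigma(h)$, so that $N(a)^2=m(a^*a)$.

If $t>m(h)$, then $t-h=u^2$ for some invertible $u=u^*\in A^1$. Indeed, $t-h$ has spectrum in $(0,\infty)$, so it is a positive multiple of $1-k$ for some $k=k^*$ with $r(k)<1$. The binomial series for $(1-k)^{1/2}$ then supplies $u$.

For $v\in A$ we have $vu^{-1}\in A$. By symmetry,
$$
t-(h-v^*v)=u\bigl(1+(vu^{-1})^*(vu^{-1})\bigr)u
$$
is therefore invertible. Since this holds for every $t>m(h)$,
$$
m(h-v^*v)\le m(h)\qquad(h=h^*\in A,\ v\in A). \tag{4}
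$$

Now let $a,b,w\in A$, and let $s>N(a)$ and $t>N(b)$. Expanding both sides verifies the identity
$$
(s+t)^2-(a+b)^*(a+b)
=\frac{s+t}{s}\,(s^2-a^*a)+\frac{s+t}{t}\,(t^2-b^*b)+\frac{1}{st}\,(ta-sb)^*(ta-sb).
$$
As shown above, $s^2-a^*a$ and $t^2-b^*b$ have self-adjoint square roots. So the right side has the form $\sum_{i=1}^3u_i^*u_i$ with $u_i\in A^1$. Multiplying by $w^*$ on the left and by $w$ on the right gives
$$
\bigl((a+b)w\bigr)^*\bigl((a+b)w\bigr)=(s+t)^2w^*w-\sum_{i=1}^3(u_iw)^*(u_iw).
$$
Each $u_iw$ lies in $A$. Apply (4) three times, and let $s\downarrow N(a)$ and $t\downarrow N(b)$. We obtain
$$
N\bigl((a+b)w\bigr)\le\bigl(N(a)+N(b)\bigr)N(w). \tag{5}
$$

The definition of $N$ gives $N(\lambda a)=|\lambda|N(a)$ and $N(a^*a)=N(a)^2$. Taking $b=0$ in (5) gives submultiplicativity. Hence $N(a)^2\le N(a^*)N(a)$, and interchanging $a$ and $a^*$ shows that $N(a^*)=N(a)$. Finally, taking $w=(a+b)^*$ in (5) gives
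$$
N(a+b)^2\le\bigl(N(a)+N(b)\bigr)N(a+b),
$$
which proves the triangle inequality. ∎

## 4. Proof of (ii)

Return to $A=L^1(G,c)$. By (i), $A$ is $C^*$-unique. By Lemma 1, $q\colon B\to A$ is a surjective $*$-homomorphism. Such a map does not enlarge spectra, so $A$ is symmetric. From here on we use only these two properties of the Banach $*$-algebra $A$.

The extension of $\pi$ to $A^1$ is unital, so
$$
\sigma(\pi(f))\subseteq\sigma(f)\qquad(f\in A). \tag{6}
$$
The extension is also injective. Otherwise $A$ would be nonunital and $\pi(a)=I$ for some $a\in A$. But faithfulness makes any such $a$ a unit of $A$.

**Step 1: norms.** For any $*$-representation $\rho$ of $A$, the function $\max\{\|\pi(\cdot)\|,\|\rho(\cdot)\|\}$ is a $C^*$-norm, so it equals $\|\pi(\cdot)\|$. Thus $\|\pi(\cdot)\|$ is the full $C^*$-norm.

By (6),
$$
\|\pi(f)\|^2=r(\pi(f^*f))\le N(f)^2\le\|f\|_1^2 .
$$
So $\pi$ is continuous, and the $C^*$-seminorm $N$ of Lemma 2 is a norm. Uniqueness gives $N=\|\pi(\cdot)\|$. In particular,
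$$
r(g)=\|\pi(g)\|\qquad(g=g^*\in A). \tag{7}
$$

It remains to reverse the inclusion (6). Fix $f\in A$ and $\lambda\notin\sigma(\pi(f))$.

**Step 2: the case $\lambda\neq0$.** Put $a=1-f/\lambda$, and let $h$ be either $a^*a$ or $aa^*$. Then $1-h\in A$, and $\pi(h)$ is positive and invertible. Choose $\varepsilon>0$ with $\|I-\varepsilon\pi(h)\|<1$. The elements
$$
g_n=(1-h)(1-\varepsilon h)^n
$$
are self-adjoint and lie in $A$, and $\|\pi(g_n)\|\to0$. By (7), $1-g_n$ is invertible in $A^1$ for large $n$.

Since $1-g_n$ is a polynomial in $h$ with zero constant term, $h$ is invertible. Thus both $a^*a$ and $aa^*$ are invertible, so $a$ has a left and a right inverse. Hence $\lambda\notin\sigma(f)$.

**Step 3: the case $\lambda=0$.** Choose $\delta>0$ with $\delta\|\pi(f)^{-1}\|<1$. For $\tau\in\mathbb T$ the operator $\pi(f)-\delta\tau I$ is invertible. By Step 2, $f-\delta\tau$ is invertible in $A^1$. Since inversion is continuous, we may define
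$$
b=\int_{\mathbb T}(f-\delta\tau)^{-1}\,d\tau\in A^1 .
$$
The Neumann series gives
$$
\pi(b)=\int_{\mathbb T}\sum_{n\ge0}(\delta\tau)^n\,\pi(f)^{-n-1}\,d\tau=\pi(f)^{-1}.
$$
As $\pi$ is injective on $A^1$, we get $bf=fb=1$. Hence $0\notin\sigma(f)$, and the theorem is proved. ∎

**Remark.** The group enters the proof only through (1), (2) and $qj=\mathrm{id}$, so the same proof covers weighted algebras. Let $\omega\colon G\to[1,\infty)$ be continuous, with $\omega(xy)\le\omega(x)\omega(y)$ and $\omega(x^{-1})=\omega(x)$, and put $\omega(x,\tau)=\omega(x)$ on $G_c$. The maps $j$ and $q$ are contractive for the weighted $L^1$-norms. The theorem therefore also holds with $L^1_\omega(G,c)$ and $L^1_\omega(G_c)$ in place of $L^1(G,c)$ and $L^1(G_c)$.
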